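\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\KC}{\mathbf{KC}}
\newcommand{\HT}{\mathbf{G3}}
\newcommand{\IPL}{\mathbf{IPL}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\atom}{\mathrm{atom}}
\newcommand{\up}{{\uparrow}}

\title{Characterization of the Rule Languages in which\\ Strong Equivalence is Equivalence in KC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Jongh and Hendriks proved that $\KC$, the logic of $\neg A\vee\neg\neg A$, is the weakest intermediate logic that captures strong equivalence of logic programs with nested expressions. We determine all propositional rule languages containing the normal rules and constraints for which their theorem holds. They are the sublanguages of the members of an explicit, countably infinite family of maximal languages, and the nested rules generate the first member of this family. For extensions of the normal rules by finitely many rule schemes the criterion is decidable.
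\end{abstract}

\section{Introduction}

A language for logic programming is fixed by saying which formulas may serve as rules. After grounding these formulas are propositional. A \emph{normal rule} $l_1\wedge\dots\wedge l_k\to h$, with $k\ge0$, has literals in its body and an atom or $\bot$ as its head. Thus we count constraints among the normal rules. A \emph{nested rule}~\cite{ltt} is an implication $A\to B$ with $A,B\in[\wedge,\vee,\neg,\bot,\top]$, where the brackets denote the formulas built from atoms with the symbols listed. Aggregates lead to rules with implications in their bodies, and answer sets have been defined for arbitrary sets of formulas~\cite{pearce,ferraris}.

Two programs are \emph{strongly equivalent} if either can replace the other in any context without a change of answer sets. Lifschitz, Pearce and Valverde~\cite{lpv} identified this relation with equivalence in $\HT$, the logic of here-and-there. De Jongh and Hendriks~\cite{djh} showed that for nested rules the much weaker logic $\KC$ suffices, and that no weaker intermediate logic does, even for normal rules. The characterization by here-and-there logic has since been extended to aggregates, variables and infinitary formulas~\cite{ferraris,lpv07,hlpv}. For $\KC$ we know of no result that goes beyond nested rules.

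In this paper we ask for which languages $\KC$ is the weakest logic of strong equivalence. Every formula is strongly equivalent to a nested program~\cite{cf}, so one might expect the nested rules to form the largest such language. This is not the case. The formulas
\[
s\to p\vee q,\qquad (s\to p)\vee(s\to q),\qquad \bigl(((s\to p)\vee(s\to q))\to s\bigr)\to p\vee q
\]
are strongly equivalent. Any one of them can be added to the normal rules without changing the weakest logic, but no two of them can.

Our main result, theorem~\ref{main}, lists all possibilities. We define a language $\Gamma_D$ for each of countably many \emph{profiles} $D$, which are certain sets of pairs of natural numbers. For a language $\Gamma$ that contains the normal rules and is closed under renaming of atoms we prove:
\begin{quote}
$\KC$ is the weakest intermediate logic capturing strong equivalence in $\Gamma$ if and only if $\Gamma\subseteq\Gamma_D$ for some profile $D$.
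\end{quote}
There is no restriction on the form of the other formulas of $\Gamma$. The languages $\Gamma_D$ are pairwise incomparable, and each of them expresses every formula up to strong equivalence. The main theorem of~\cite{djh} is the `if' direction for the least profile.

We also characterize the extensions of the normal rules that need all of $\HT$. For aggregates the boundary between $\KC$ and $\HT$ turns out to be convexity. Among the languages that lack some normal rules, we settle all those defined by bounds on the numbers of literals. We do not classify arbitrary languages of this kind, but we show that no countable list can do so: if only the normal rules with at most one body literal are required, there are continuum many maximal languages.

The proofs start from the reduction in~\cite{djh} of a Kripke model to its root and its top. We replace the root by the intersection of a set of nodes. This relies on the familiar connection between Horn clauses and intersections~\cite{mck}, known for normal programs as closure under here-intersection~\cite{eftw}. The main work, in lemma~\ref{tree}, is to find out which families of sets of nodes can occur.

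\section{Preliminaries}

We use a countably infinite set of atoms. For an intermediate logic $\mathbf L$, the notation $\Pi\vdash_{\mathbf L}A$ means that $\bigwedge\Pi_0\to A$ belongs to $\mathbf L$ for some finite $\Pi_0\subseteq\Pi$. Mutual derivability is written $\equiv_{\mathbf L}$. Intuitionistic logic is denoted by $\IPL$. For the standard facts of this section see~\cite{cz}.

Unless stated otherwise, a \emph{frame} is a finite partial order with a least node, the \emph{root}, and a greatest node, the \emph{top} $t$. A \emph{model} $M$ is a frame with a monotone assignment of sets of atoms $\atom(x)$ to its nodes. Truth at a node is defined as usual, and $M\models A$ means that $A$ is true at the root. In these models $x\models\neg A$ iff $t\not\models A$.

The logic $\KC=\IPL+\neg A\vee\neg\neg A$ is sound and complete for these models. The logic $\HT$ is sound and complete for the two-node models $\langle Y,X\rangle$, where $Y\subseteq X$ are the sets of atoms at the root and at the top.

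An \emph{upset} is a nonempty upward closed set of nodes. For an upset $U$ of $M$ we put
\[
M_U=\Bigl\langle\,\bigcap_{x\in U}\atom(x),\ \atom(t)\Bigr\rangle .
\]

\begin{definition}
A \emph{cone} is a set $\up x=\{y\mid y\ge x\}$. A \emph{fan} is a cone or a set $\up x\setminus\{x\}$ with $x\ne t$. A \emph{type} is a pair $(a,b)$ of natural numbers with $a+b\ge1$. An upset \emph{has type} $(a,b)$ if it is the union of $a$ fans and $b$ cones, not necessarily distinct.
\end{definition}

Put $(a,b)\preceq(a',b')$ if $a\le a'$ and $a+b\le a'+b'$. Since cones are fans and $\{t\}$ is a cone, an upset of type $\tau$ also has every type $\tau'\succeq\tau$. The least type is $(0,1)$.

\begin{definition}
A \emph{profile} is either a nonempty finite set of types that is closed downward under $\preceq$, or the set $\Omega$ of all types. For a profile $D$, a \emph{$D$-set} is an upset that has a type in $D$.
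\end{definition}

Cones are $D$-sets for every $D$, and all upsets are $\Omega$-sets.

A \emph{p-morphism} is a map $\varphi$ between frames, not necessarily onto, such that $\varphi(\up x)=\up\varphi(x)$ for all $x$. The image of $\up x\setminus\{x\}$ lies between $\up\varphi(x)\setminus\{\varphi(x)\}$ and $\up\varphi(x)$. Hence the image of an upset of type $\tau$ has type $\tau$. If $M$ arises by pulling back the valuation of a model $N$ along $\varphi$, then $x$ and $\varphi(x)$ satisfy the same formulas, and $M_U=N_{\varphi(U)}$.

\section{Answer sets and rule languages}

Following Pearce~\cite{pearce}, we call $X$ an \emph{answer set} of a set of formulas $\Pi$ if, among the sets $Y\subseteq X$, exactly $Y=X$ satisfies $\langle Y,X\rangle\models\Pi$. This agrees with the definitions by reducts~\cite{lpv,ferraris}. The sets $\Pi_1$ and $\Pi_2$ are \emph{strongly equivalent} if the answer sets of $\Pi_1\cup\Pi$ and $\Pi_2\cup\Pi$ coincide for every $\Pi$.

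\begin{fact}[\cite{lpv}; see {\cite[Proposition 5]{ferraris}}]\label{se}
Two sets of formulas are strongly equivalent iff they are equivalent in $\HT$.
\end{fact}

The proof in~\cite{lpv} uses only contexts $\Pi$ made of rules $p$ and $p\to q$. So nothing changes if contexts are confined to a language containing the normal rules.

A \emph{flat rule} is a formula $B\to C_1\vee\dots\vee C_n$ with $n\ge1$ and $B,C_i\in[\wedge,\neg,\bot,\top]$. By distributivity and Glivenko's theorem, each nested rule is equivalent in $\IPL$ to a conjunction of flat rules.

\begin{fact}[\cite{cf}]\label{nf}
Every formula is equivalent in $\HT$ to a finite conjunction of rules whose bodies are conjunctions of literals and whose heads are disjunctions of literals.
\end{fact}

These rules are flat, with empty bodies and heads read as $\top$ and $\bot$.

\begin{definition}
A \emph{rule language} is a set $\Gamma$ of formulas closed under permutations of the atoms. An intermediate logic $\mathbf L$ \emph{captures} $\Gamma$ if, for all $\Pi_1,\Pi_2\subseteq\Gamma$, the programs $\Pi_1$ and $\Pi_2$ are strongly equivalent exactly when $\Pi_1\equiv_{\mathbf L}\Pi_2$.
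\end{definition}

In any logic $\Pi\vdash A$ amounts to $\Pi\equiv\Pi\cup\{A\}$. By fact~\ref{se}, therefore, $\mathbf L$ captures $\Gamma$ iff
\[
\Pi\vdash_{\mathbf L}A\iff\Pi\vdash_{\HT}A\qquad\text{for all finite $\Pi\subseteq\Gamma$ and all $A\in\Gamma$.}
\]
So there is a weakest logic capturing $\Gamma$, which we call $\Log(\Gamma)$. It is axiomatized over $\IPL$ by those formulas $\bigwedge\Pi\to A$, with $\Pi$ and $A$ as above, that belong to $\HT$. Every logic between $\Log(\Gamma)$ and $\HT$ captures $\Gamma$ as well.

The next lemma is a variant of the lower bounds in~\cite{djh}.

\begin{lemma}\label{lower}
If $\Gamma$ contains one of $\neg p\to q$ and $\neg p\vee\neg q$, and also one of $p\wedge q\to\bot$ and $p\to\neg q$, then $\KC\subseteq\Log(\Gamma)$.
\end{lemma}

\begin{proof}
The last two formulas are equivalent in $\IPL$ to $\neg(p\wedge q)$. In $\HT$ we have
\[
\neg(p\wedge q),\ \neg p\to r,\ \neg q\to r\vdash r\qquad\text{and}\qquad\neg(p\wedge q)\vdash\neg p\vee\neg q .
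\]
One of these holds in $\Log(\Gamma)$. Substitute $\neg p$ for $q$ and $\neg p\vee\neg\neg p$ for $r$.
\end{proof}

For a language containing the normal rules, $\Log(\Gamma)=\KC$ thus just says that $\KC$ captures $\Gamma$.

\section{Strong equivalence in KC}

Each profile gives its own way of writing a disjunctive rule.

\begin{definition}
Let $R$ be the flat rule $B\to C_1\vee\dots\vee C_n$. For nonempty $I\subseteq\{1,\dots,n\}$ put
\[
K_I=B\to\bigvee_{i\in I}C_i,\qquad E_I=\bigvee_{i\in I}(B\to C_i),\qquad F_I=(E_I\to B)\to\bigvee_{i\in I}C_i .
\]
For a finite profile $D$, let $R^D$ be the conjunction of all formulas
\[
F_{I_1}\vee\dots\vee F_{I_a}\vee K_{I_{a+1}}\vee\dots\vee K_{I_{a+b}}
\]
with $(a,b)\in D$ and $I_1\cup\dots\cup I_{a+b}=\{1,\dots,n\}$. Let $R^\Omega=E_{\{1,\dots,n\}}$. The language $\Gamma_D$ consists of the formulas that are equivalent in $\KC$ to a finite conjunction of formulas $R^D$.
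\end{definition}

For the least profile $D_0=\{(0,1)\}$ we have $R^{D_0}=R$. So $\Gamma_{D_0}$ consists of the finite nested programs, up to equivalence in $\KC$. The three formulas displayed in the introduction correspond to $D_0$, $D_0\cup\{(0,2)\}$ and $D_0\cup\{(1,0)\}$.

\begin{lemma}\label{sem}
For a flat rule $R$, we have $M\models R^D$ iff $M_U\models R$ for all $D$-sets $U$ of $M$.
\end{lemma}

\begin{proof}
Call an upset \emph{$I$-bad} if $B$ holds throughout it and no $C_i$ with $i\in I$ does. Call it \emph{bad} if it is $\{1,\dots,n\}$-bad. A formula of $[\wedge,\neg,\bot,\top]$ is true in $M_U$ iff it holds throughout $U$. This follows by induction, negations being decided at the top. Hence $M_U\not\models R$ iff $U$ or $\{t\}$ is bad. As $\{t\}$ is a $D$-set, we must show that $M\not\models R^D$ iff some $D$-set is bad.

The formula $R^\Omega$ fails iff the set of all nodes satisfying $B$ is a bad upset. This settles the case $D=\Omega$.

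Clearly $K_I$ fails in $M$ iff some cone is $I$-bad. We claim that $F_I$ fails in $M$ iff some fan is $I$-bad. Suppose that $x$ satisfies $E_I\to B$ but no $C_i$ with $i\in I$. Then $x\not\models E_I$. Take a maximal $y\ge x$ with $y\not\models E_I$. All nodes strictly above $y$ satisfy $E_I$, and hence $B$. So $\{z\ge y\mid z\models B\}$ is $\up y$ or $\up y\setminus\{y\}$, and it is nonempty and $I$-bad because $y\not\models E_I$. Conversely, let $\up x$ or $\up x\setminus\{x\}$ be $I$-bad. Then $x$ satisfies neither $E_I$ nor any $C_i$ with $i\in I$, while $B$ holds strictly above $x$. So $x\models E_I\to B$ and $x\not\models F_I$.

Thus a failing conjunct of $R^D$ yields $a$ fans and $b$ cones with a bad union. Conversely, let $U_1\cup\dots\cup U_{a+b}$ be a bad union of $a$ fans and $b$ cones. Let $I_j$ be the set of $i$ for which $C_i$ fails somewhere in $U_j$. The sets $I_j$ cover $\{1,\dots,n\}$. We may assume that they are nonempty, since a piece with empty $I_j$ can be replaced by the cone of a node in the union that refutes $C_1$. The corresponding conjunct of $R^D$ fails.
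\end{proof}

For an arbitrary formula $A$, choose flat rules $R_j$ with $A\equiv_{\HT}\bigwedge_jR_j$ by fact~\ref{nf}, and put $A^D=\bigwedge_jR_j^D$. Then $M\models A^D$ iff $M_U\models A$ for all $D$-sets $U$. For $M=\langle Y,X\rangle$ the models $M_U$ are $\langle Y,X\rangle$ and $\langle X,X\rangle$, and both come from cones. Hence $A^D\equiv_{\HT}A$, and likewise $R^D\equiv_{\HT}R$. It follows that $A\in\Gamma_D$ iff $A\equiv_{\KC}A^D$, that is, iff in every model $M$
\begin{equation}\label{char}
M\models A\iff M_U\models A\text{ for all $D$-sets }U .
\end{equation}

\begin{coroll}\label{suff}
Each $\Gamma_D$ contains the normal rules, and $\Log(\Gamma_D)=\KC$.
\end{coroll}

\begin{proof}
If $n=1$, every bad upset contains a bad cone, so $R^D\equiv_{\KC}R$. This gives the first claim. Now let $\Pi\cup\{A\}\subseteq\Gamma_D$ be finite with $\Pi\nvdash_{\KC}A$. Take a model $M$ of $\Pi$ that refutes $A$. By~\eqref{char} some $M_U$ satisfies $\Pi$ and refutes $A$, so $\Pi\nvdash_{\HT}A$. Hence $\KC$ captures $\Gamma_D$, and lemma~\ref{lower} applies.
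\end{proof}

\begin{lemma}\label{distinct}
If $D\ne D'$, then $\KC$ does not capture $\Gamma_D\cup\Gamma_{D'}$. In particular neither language includes the other.
\end{lemma}

\begin{proof}
Say $(a,b)\in D\setminus D'$. Then $D'$ is finite, and we can choose $l$ larger than $a'+b'$ for all $(a',b')\in D'$. Take a tree whose root has children $x_0,\dots,x_a$ and $b$ further children, and give each of $x_1,\dots,x_a$ exactly $l$ children. Add a top. Let $S$ be the set of leaves of the tree other than $x_0$, and let $U=S\cup\{t\}$. Make $s$ true exactly on $U$ and, for $y\in S$, make $p_y$ true exactly on $U\setminus\{y\}$.

For the rule $R=s\to\bigvee_{y\in S}p_y$ the only bad upset is $U$. It has type $(a,b)$, so $R^D$ fails. The fans inside $U$ are $\{t\}$, the cones $\{y,t\}$ with $y\in S$, and the sets $\up x_i\setminus\{x_i\}$ with $i\ge1$. A decomposition of $U$ into fewer than $l$ fans must use all $a$ sets of the last kind, which are not cones, and at least $b$ more pieces. So if $U$ had a type $(a',b')\in D'$, we would get $(a,b)\preceq(a',b')$ and hence $(a,b)\in D'$. Thus $R^{D'}$ holds in the model. The formulas $R^D$ and $R^{D'}$ are therefore equivalent in $\HT$ but not in $\KC$.
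\end{proof}

We turn to the proof that there are no other maximal languages. The first step is that, in the presence of the normal rules, the models $M_U$ must supply all the countermodels that are needed.

\begin{lemma}\label{sep}
Let $\Gamma$ contain the normal rules, let $\mathbf L$ capture $\Gamma$, and let $M$ be a model whose frame validates $\mathbf L$. Let $A\in\Gamma$.
\begin{enumerate}
\item If $\Pi\subseteq\Gamma$ is finite, $M\models\Pi$ and $M\not\models A$, then $M_U\models\Pi$ and $M_U\not\models A$ for some upset $U$.
\item If $M\models A$, then $M_{\up x}\models A$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restrict all valuations to the finite set $P$ of atoms of $\Pi$ and $A$. Let $\Delta$ be the set of normal rules over $P$ that are true in $M$. Then $\Pi\cup\Delta\nvdash_{\mathbf L}A$. Since $\Delta$ is finite up to equivalence and $\mathbf L$ captures $\Gamma$, some $\langle Y,X\rangle$ satisfies $\Pi\cup\Delta$ and refutes $A$.

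For $p\in P$, the set $\Delta$ contains $\neg p\to\bot$ if $p\in\atom(t)$, and $p\to\bot$ otherwise. So $X=\atom(t)$. Let $U=\{x\mid Y\subseteq\atom(x)\}$, which is an upset because it contains $t$. If $p$ holds throughout $U$, then $\bigwedge Y\to p$ is in $\Delta$, and so $p\in Y$. Hence $M_U=\langle Y,X\rangle$.

(2) Passing to the submodel $\up x$, we may assume that $x$ is the root. Let an atom $q$ not occurring in $A$ be true exactly at the nodes other than $x$. By (1), some $M_U$ satisfies $A$ and refutes $q$. Then $x\in U$, so $U=\up x$.
\end{proof}

Part (1) gives no control over $U$. The next lemma makes up for this. It enlarges a frame so that every relevant upset of the enlargement can be mapped onto all small upsets of a suitable type.

\begin{lemma}\label{tree}
For every frame $N$ there is a number $c$ such that for each $m\ge1$ there are a frame $W$ and an onto p-morphism $\pi\colon W\to N$ with the following property. For every upset $U$ of $W$ with $\pi(U)\ne\{t\}$ there is a type $\tau=(a,b)$ with $a+b\le c$ such that
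\begin{enumerate}
\item $\pi(U)$ has type $\tau$;
\item for every frame $G$ with at most $m$ nodes and every upset $Z$ of type $\tau$ in $G$, some p-morphism $\varphi\colon W\to G$ satisfies $\varphi(U)=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By unravelling, $N$ is a p-morphic image of a finite tree with a top added. Since p-morphisms preserve types, we may assume that $N$ itself consists of a tree $T$ and an added top $t$. Let $c=|T|$.

\medskip\noindent\emph{The frame $W$.}
A \emph{block} is a full $m$-ary tree of height $m$, all of whose nodes carry the same label from $N$. To put a block \emph{on} a node is to make its root a child of that node. Start with one block labelled by the root of $T$. On each leaf of each block labelled $n\in T$, put
\begin{itemize}
\item $m+c$ blocks labelled $n'$, for every child $n'$ of $n$ in $T$, and
\item one block labelled $t$, called a \emph{spare} block.
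\end{itemize}
This produces a finite tree. Add a top labelled $t$ to obtain $W$. The labelling $\pi$ is an onto p-morphism.

\medskip\noindent\emph{Three ways to build p-morphisms.}
Let $G$ have at most $m$ nodes, and let $g\in G$. In (A)--(C), the named nodes of $W$ are different from the top.

(A) \emph{If $y$ is the root of a block, some p-morphism $\up y\to G$ sends $y$ to $g$ and all nodes outside that block to $t$.}

Work upward through the block. Map the children of a node with image $g'$ onto the immediate successors of $g'$, or to $t$ if $g'=t$. The leaves of the block are then sent to $t$.

(B) \emph{Let $S\subseteq\up x$ be a nonempty antichain, with p-morphisms $\varphi_y\colon\up y\to G$ for $y\in S$. Suppose that each node of $\up x$ below two members of $S$ is below some $y\in S$ for which $\varphi_y(y)$ is the root of $G$. Then the $\varphi_y$ extend to a p-morphism $\varphi\colon\up x\to G$ that sends to $t$ every node incomparable with all members of $S$.}

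The cones $\up y$ meet only in the top, so the $\varphi_y$ are compatible. For $z$ strictly below a member of $S$, let $\varphi(z)$ be the least of the values $\varphi_y(y)$ with $z<y\in S$. It exists by the hypothesis, and $\varphi(\up z)=\up\varphi(z)$. If $z$ is incomparable with all members of $S$, so is every node of the tree above $z$, and $\varphi(\up z)=\{t\}$.

(C) \emph{If $x\le u$ and $\pi(u)\ne t$, some p-morphism $\up x\to G$ sends both $x$ and $u$ to $g$.}

Apply (A) to the root $y$ of a spare block above $u$, and then (B) with $S=\{y\}$.

\medskip\noindent\emph{The type $\tau$.}
Let $U$ be given, and let $V=\pi(U)$. This is an upset whose minimal nodes lie in $T$. Call a block \emph{clean} if it is disjoint from $U$. Call $n\in T\setminus V$ \emph{heavy} if
\begin{itemize}
\item $\up n\setminus\{n\}\subseteq V$, and
\item some leaf $x_n$ of some block labelled $n$ carries at least $m$ blocks that are neither clean nor spare.
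\end{itemize}
Let $H$ be the set of heavy nodes, and fix $x_n$ for each $n\in H$. Let $Q$ be the set of minimal nodes of $V$ that are not above a heavy node. Then $H\cup Q$ is a nonempty antichain in $T$, and
\[
V=\bigcup_{n\in H}(\up n\setminus\{n\})\ \cup\ \bigcup_{n\in Q}\up n .
\]
So (1) holds for $\tau=(|H|,|Q|)$, and $|H|+|Q|\le c$.

For $n\in Q$, take a node of $U$ labelled $n$, and let $x_n$ be a minimal node of $U$ below or equal to it. Its label is again $n$, because $n$ is minimal in $V$. The set $S_0=\{x_n\mid n\in H\cup Q\}$ is an antichain, since its labels form one.

\medskip\noindent\emph{The map above $S_0$.}
Let $Z$ have type $\tau$ in $G$. Write $Z=\bigcup_{n\in H\cup Q}Z_n$, where $Z_n$ is a fan for $n\in H$ and a cone for $n\in Q$. We define p-morphisms $\up x_n\to G$ that map $U\cap\up x_n$ onto $Z_n$.

If $n\in Q$ and $Z_n=\up g$, use (C) to send $x_n$ to $g$. This suffices, as $\up x_n\subseteq U$.

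Let $n\in H$. If $Z_n=\up g$, put $l=1$ and $g_1=g$. Otherwise $Z_n=\up g\setminus\{g\}$, and we let $g_1,\dots,g_l$ be the immediate successors of $g$. In both cases $l\le m$ and $Z_n=\bigcup_j\up g_j$. Choose $l$ blocks on $x_n$ that are neither clean nor spare. Let $y_j$ be the root of the $j$-th block and $u_j$ a node of $U$ in it. By (C), map $\up y_j$ so that both $y_j$ and $u_j$ go to $g_j$. Send $x_n$ to $g$ and the rest of $\up x_n$ to $t$. This is a p-morphism. Since $x_n\notin U$ and $\up u_j\subseteq U$, the image of $U\cap\up x_n$ is $Z_n$.

\medskip\noindent\emph{The map on the rest of $W$.}
Let $z$ be maximal among the nodes lying below two members of $S_0$, if there are any. Its label $n$ is strictly below two members of $H\cup Q$. Hence $n\notin V$ and $n$ is not heavy. Let $x\ge z$ be a leaf of the block of $z$.

We claim that more than $c$ of the blocks on $x$ are clean. If $n$ has a child outside $V$, all $m+c$ blocks with that label are clean. Otherwise $\up n\setminus\{n\}\subseteq V$. In that case take any child of $n$ in $T$. As $n$ is not heavy, fewer than $m$ of the $m+c$ blocks on $x$ with that label meet $U$. This proves the claim.

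Since $|S_0|\le c$, some clean block on $x$ has a root $y_z$ with $\up y_z\cap S_0=\emptyset$. No member of $S_0$ is strictly below $y_z$ either, because the nodes strictly below $y_z$ have labels $\le n$. Different nodes $z$ are incomparable. So $S_0$ together with all the $y_z$ is an antichain $S$. By (A), map $\up y_z$ so that $y_z$ goes to the root of $G$. As the block is clean, all of $U\cap\up y_z$ goes to $t$.

A node below two members of $S$ is below some $y_z$. So (B), applied at the root of $W$, extends our maps to a p-morphism $\varphi\colon W\to G$. Each member of $S$ is either outside $U$ or minimal in $U$, so no node of $U$ is strictly below a member of $S$. Consequently all nodes of $U$ outside the cones $\up x_n$ go to $t$, and $\varphi(U)=\bigcup_nZ_n=Z$.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a rule language containing the normal rules. Then $\Log(\Gamma)=\KC$ if and only if $\Gamma\subseteq\Gamma_D$ for some profile $D$. The maximal such languages are exactly the $\Gamma_D$, and different profiles give different languages.
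\end{theorem}

\begin{proof}
By corollary~\ref{suff} and lemmas~\ref{lower} and~\ref{distinct}, only the `only if' direction remains. Suppose that $\KC$ captures $\Gamma$.

Call a type $\tau$ \emph{safe} if $M\models A$ implies $M_U\models A$, for all $A\in\Gamma$, all models $M$ and all upsets $U$ of type $\tau$. The set $D$ of safe types is closed downward, and it contains $(0,1)$ by lemma~\ref{sep}(2). If $D$ is infinite, it contains $(0,b)$ for every $b\ge1$. Then every upset has a safe type, and so $D=\Omega$. In either case $D$ is a profile.

Let $A\in\Gamma$. The direction from left to right in~\eqref{char} holds by the choice of $D$. For the converse, let $N\not\models A$. We need a $D$-set $V$ with $N_V\not\models A$. We may assume $N_{\{t\}}\models A$, since otherwise $V=\{t\}$ will do.

Take $c$ from lemma~\ref{tree} for the frame of $N$. For each of the finitely many unsafe types $\tau=(a,b)$ with $a+b\le c$, choose $A_\tau\in\Gamma$, a model $G^\tau$ and an upset $Z_\tau$ of type $\tau$ such that
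\[
G^\tau\models A_\tau\qquad\text{and}\qquad G^\tau_{Z_\tau}\not\models A_\tau .
\]
Let $m\ge1$ bound the sizes of these models, and take $W$ and $\pi$ from the lemma.

For each such $\tau$ and \emph{each} p-morphism $\varphi$ from $W$ to the frame of $G^\tau$, let $A_{\tau,\varphi}$ be a renamed copy of $A_\tau$. Choose the copies so that they share no atoms with each other or with $A$. They form a finite program $\Pi\subseteq\Gamma$. Define a model $M$ on $W$ by pulling back the atoms of $A$ from $N$ along $\pi$, and the atoms of $A_{\tau,\varphi}$ from $G^\tau$ along $\varphi$. Then $M\models\Pi$ and $M\not\models A$.

By lemma~\ref{sep}(1) there is an upset $U$ with $M_U\models\Pi$ and $M_U\not\models A$. Put $V=\pi(U)$. Then $N_V\not\models A$, and in particular $V\ne\{t\}$. Let $\tau$ be the type that lemma~\ref{tree} provides for $U$. If $\tau$ were unsafe, some $\varphi$ would map $U$ onto $Z_\tau$. This would give $M_U\not\models A_{\tau,\varphi}$, contrary to $M_U\models\Pi$. So $\tau$ is safe and $V$ is a $D$-set.
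\end{proof}

The hypothesis on $\Gamma$ can be relaxed somewhat. Suppose that $\Gamma$ contains just the normal rules without negation, together with some formula $E$ for which $\langle Y_0,X_0\rangle\models E$ and $\langle Y_0,Y_0\rangle\not\models E$ for some $Y_0\subseteq X_0$. In lemma~\ref{sep}(1), take for $\Delta$ the negation-free normal rules over $P$ that are true in $M$. For each $p\in\atom(t)$, add a copy of $E$ in new atoms. Add also Horn clauses making the copies of the atoms in $Y_0$ true, those in $X_0\setminus Y_0$ equivalent to $p$, and the others false. These formulas hold in an expansion of $M$, and they imply $\neg\neg p$ in $\HT$. The rest of the argument is unchanged. So also for such $\Gamma$, the logic $\KC$ captures $\Gamma$ iff $\Gamma$ lies in some $\Gamma_D$.

One disjunctive rule is enough to single out the language of de Jongh and Hendriks.

\begin{coroll}
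Let $\Gamma$ contain the normal rules and $s\to p\vee q$. Then $\Log(\Gamma)=\KC$ iff every formula of $\Gamma$ is equivalent in $\KC$ to a finite nested program.
\end{coroll}

\begin{proof}
Every profile $D\ne D_0$ contains $(1,0)$ or $(0,2)$. Take the four-node diamond with atoms $\emptyset$ at the root, $\{s,p\}$ and $\{s,q\}$ in the middle, and $\{s,p,q\}$ at the top. The set $U$ of the three upper nodes has both types. The rule $s\to p\vee q$ holds in this model $M$ and fails in $M_U$. By~\eqref{char} it is not in $\Gamma_D$.
\end{proof}

\begin{coroll}
Let $\Gamma$ consist of the normal rules and all renamings of given formulas $A_1,\dots,A_k$. It is decidable from $A_1,\dots,A_k$ whether $\Log(\Gamma)=\KC$.
\end{coroll}

\begin{proof}
Let $n\ge1$ bound the number of atoms in each $A_i$. Every upset $U$ contains a union $U'$ of $n$ cones such that $M_U$ and $M_{U'}$ agree on the atoms of $A_i$: pick one refuting node for each atom that fails somewhere in $U$. So $A_i^D\equiv_{\KC}A_i^\Omega$ whenever $(0,n)\in D$. The remaining profiles contain only types with $a+b<n$, and there are finitely many of them. For these and for $\Omega$, test whether $A_i\equiv_{\KC}A_i^D$ for all $i$. This can be done because $\KC$ is decidable.
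\end{proof}

\section{Larger and smaller languages}

Every logic $\mathbf L$ between $\KC$ and $\HT$ is the weakest logic of some extension of the normal rules, namely of their union with $\mathbf L$. Theorem~\ref{main} describes the lower end of this interval. The upper end is easier to describe. We use the standard fact that an extension of $\KC$ which is not valid on the three-node chain includes $\HT$~\cite{hosoi,cz}.

\begin{theorem}\label{top}
Let $\Gamma$ contain the normal rules. Then $\Log(\Gamma)=\HT$ iff, for some $A\in\Gamma$, some model on the three-node chain satisfies exactly one of $A$ and $A^{D_0}$.
\end{theorem}

\begin{proof}
If $\Log(\Gamma)\ne\HT$, then $\Log(\Gamma)$ is valid on the chain. All upsets of a chain are cones. So the two parts of lemma~\ref{sep} show that $M\models A$ iff $M\models A^{D_0}$, for all $A\in\Gamma$ and all models $M$ on the chain.

Conversely, assume this equivalence, and let $\Pi\vdash_{\HT}A$ with $\Pi\cup\{A\}\subseteq\Gamma$ finite. If a model $M$ on the chain satisfies $\Pi$, then all $M_{\up x}$ satisfy $\Pi$ and hence $A$. So $M\models A$. The two upper nodes form a model of $\HT$, so $\bigwedge\Pi\to A$ is valid on the chain. Thus $\Log(\Gamma)$ is valid on the chain, whereas $\HT$ is not.
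\end{proof}

\begin{coroll}\label{body}
Let $\Gamma$ contain the normal rules and a rule $B\to q$, where $q$ does not occur in $B$. If $B$ is not strongly equivalent to a formula of $[\wedge,\vee,\neg,\bot,\top]$, then $\Log(\Gamma)=\HT$.
\end{coroll}

\begin{proof}
Let $P$ be the set of atoms of $B$. There are $Y\subseteq Y'\subseteq X\subseteq P$ with $\langle Y,X\rangle\models B$ and $\langle Y',X\rangle\not\models B$. Otherwise $B$ would be equivalent in $\HT$ to the disjunction, over its models $\langle Y,X\rangle$ with $X\subseteq P$, of the formulas $\bigwedge Y\wedge\neg\neg\bigwedge X\wedge\neg\bigvee(P\setminus X)$.

In the chain with atoms $Y$, $Y'$ and $X\cup\{q\}$, the formula $B$ holds only at the top. So the chain satisfies $B\to q$, while $\langle Y,X\cup\{q\}\rangle$ does not. Now apply theorem~\ref{top}.
\end{proof}

An \emph{aggregate} on a finite set $P$ of atoms is a family $\mathcal S$ of subsets of $P$. Ferraris~\cite{ferraris} identifies it with the formula
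\[
\bigwedge_{Y\subseteq P,\ Y\notin\mathcal S}\Bigl(\bigwedge Y\to\bigvee(P\setminus Y)\Bigr).
\]
This formula holds at $x$ iff $\atom(y)\cap P\in\mathcal S$ for all $y\ge x$. The aggregate is \emph{convex}~\cite{lt} if every set lying between two members of $\mathcal S$ is a member.

\begin{coroll}
Let $\Gamma$ arise from the nested rules by admitting, as conjuncts in bodies, the aggregates of a class closed under renaming. Then $\Log(\Gamma)=\KC$ if all these aggregates are convex, and $\Log(\Gamma)=\HT$ otherwise.
\end{coroll}

\begin{proof}
A convex aggregate holds at $x$ iff $\atom(x)$ includes a member of $\mathcal S$ and $\atom(t)\cap P\in\mathcal S$. Both conditions are expressible in $[\wedge,\vee,\neg,\bot,\top]$, so in the convex case $\Gamma\subseteq\Gamma_{D_0}$. A failure of convexity gives sets $Y\subseteq Y'\subseteq X$ as in the proof of corollary~\ref{body}.
\end{proof}

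We now consider languages that lack some of the normal rules. In the next two proofs, Kripke models are finite and rooted but may have several maximal nodes.

\begin{lemma}\label{head}
$\IPL$ captures the language of all rules $A\to B\vee\neg C$ with $A,B\in[\wedge,\vee,\bot,\top]$ and $C$ arbitrary.
\end{lemma}

\begin{proof}
Let a node $w$ satisfy a finite program $\Pi$ of this language and $A$, but neither $B$ nor $\neg C$. Choose a maximal node $v\ge w$ with $v\models C$, and let $M=\langle\atom(w),\atom(v)\rangle$. On $[\wedge,\vee,\bot,\top]$ the model $M$ agrees with $w$, and every negation true at $w$ is true in $M$. Since also $v\models\Pi$, we get $M\models\Pi$. By the choice of $v$, we have $M\not\models A\to B\vee\neg C$.
\end{proof}

This language still expresses every formula up to strong equivalence. Indeed, starting from fact~\ref{nf}, one can in $\HT$ replace $\neg q$ in a body by $\neg\neg q$ in the head, and then merge the negations in the head.

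Say that the rule
\[
p_1\wedge\dots\wedge p_i\wedge\neg q_1\wedge\dots\wedge\neg q_j\to r_1\vee\dots\vee r_k\vee\neg s_1\vee\dots\vee\neg s_l
\]
has \emph{shape} $(i,j,k,l)$. De Jongh and Hendriks remark that $\KC$ is needed in almost any language with negation. For languages given by shapes, lemma~\ref{lower} is the exact form of this remark.

\begin{theorem}
Let $\Gamma$ consist of all rules whose shapes lie in a given coordinatewise downward closed subset of $\mathbb N^4$. If $\Gamma$ satisfies the hypothesis of lemma~\ref{lower}, then $\Log(\Gamma)=\KC$. Otherwise $\Log(\Gamma)=\IPL$.
\end{theorem}

\begin{proof}
The first claim follows from lemma~\ref{lower} and $\Gamma\subseteq\Gamma_{D_0}$.

If $\Gamma$ contains neither $\neg p\to q$ nor $\neg p\vee\neg q$, then each shape has $l\le1$, and also $j=0$ or $k=0$. Such rules are equivalent in $\IPL$ to rules of lemma~\ref{head}.

If $\Gamma$ contains neither $p\wedge q\to\bot$ nor $p\to\neg q$, then each shape has $i=0$, or $i=1$ and $l=0$. Let the root $w$ of a Kripke model satisfy $\Pi\subseteq\Gamma$ and the body, but not the head, of $A\in\Gamma$. Let $X$ be the union of the sets $\atom(x)$ over all nodes. The model $\langle\atom(w),X\rangle$ satisfies the same literals as $w$, so it refutes $A$. To see that it satisfies $\Pi$, it remains to check that $X$ is a classical model of $\Pi$.

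Suppose that the body of a rule of $\Pi$ is true in $X$. Its negative literals then hold at all nodes. If $i=0$, then $w$ satisfies a literal of the head, and this literal is true in $X$. If $i=1$ and $l=0$, some node satisfies the body, and hence an atom of the head. This atom lies in $X$.
\end{proof}

Finally we show that the countable list of theorem~\ref{main} depends on conjunction in bodies. The proof replaces intersection by other monotone Boolean operations, in the spirit of the Galois theory of functions and relations~\cite{pip}. Models again have a top.

\begin{theorem}
Among the rule languages $\Gamma$ with $\Log(\Gamma)=\KC$ that contain all normal rules with at most one body literal, there are continuum many maximal ones.
\end{theorem}

\begin{proof}
For $n\ge4$, call a subset of $\mathbb Z_n$ \emph{small} if it is contained in some $\{i,i+1\}$. For a tuple $\bar x=(x_i)_{i\in\mathbb Z_n}$ of nodes of $M$, let $M_{\bar x}=\langle Y,\atom(t)\rangle$, where $p\in Y$ iff $\{i\mid x_i\models p\}$ is not small. For $J\subseteq\{4,5,\dots\}$, the \emph{$J$-images} of $M$ are the models $M_{\up x}$ and the models $M_{\bar x}$ with the length of $\bar x$ in $J$. Let $\Theta_J$ be the set of formulas $A$ such that, in every model $M$, we have $M\models A$ iff all $J$-images of $M$ satisfy $A$.

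As in corollary~\ref{suff}, $\KC$ captures $\Theta_J$. Passing to an image keeps the top, the true atoms and the true rules $p\to q$. So $\Theta_J$ contains the normal rules with at most one body literal. It also contains $\neg p\vee\neg\neg p$, and hence $\Log(\Theta_J)=\KC$.

Let $A$ be a formula with set of atoms $P$. For $X\subseteq P$ and a family $\mathcal Y$ of subsets of $P$, the formula
\[
\neg\Bigl(\bigwedge X\wedge\neg\bigvee(P\setminus X)\Bigr)\ \vee\ \bigvee_{Y\in\mathcal Y}\Bigl(\bigwedge Y\to\bigvee(P\setminus Y)\Bigr)
\]
fails in a model over $P$ iff $\atom(t)=X$ and each $Y\in\mathcal Y$ is the set of atoms of some node. Let $A^J$ be the conjunction of these formulas over the pairs $(\atom(t),\{\atom(x)\mid x\in M\})$, where $M$ ranges over the models over $P$ with a $J$-image refuting $A$. There are finitely many such pairs. A model satisfies $A^J$ iff all its $J$-images satisfy $A$. The $J$-images of $\langle Y,X\rangle$ are $\langle Y,X\rangle$ and $\langle X,X\rangle$. So $A^J\equiv_{\HT}A$, and therefore $A^J\in\Theta_J$. If $\KC$ captures a language including $\Theta_J\cup\{A\}$, then $A\equiv_{\KC}A^J$, and so $A\in\Theta_J$. Thus $\Theta_J$ is maximal.

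It remains to show that $\Theta_J\ne\Theta_{J'}$ when $n\in J\setminus J'$. Let $M$ have a root, $n$ incomparable nodes $x_i$ and a top. For $I\subseteq\mathbb Z_n$, let $p_I$ be true exactly at $t$ and at the $x_i$ with $i\in I$. Let $X$ be the set of all $p_I$, and let $Y=\{p_I\mid I\text{ is not small}\}$. Among the two-node models with top $X$, the formula
\[
A=\bigwedge Y\wedge\neg\neg\bigwedge X\to\bigvee(X\setminus Y)
\]
fails only in $\langle Y,X\rangle$. This model is $M_{\bar x}$, so $M\not\models A^J$.

No $M_{\up x}$ equals $\langle Y,X\rangle$, since $\atom(x)$ is empty or contains some $p_{\{i\}}$. Suppose that $M_{\bar y}=\langle Y,X\rangle$ for a tuple $\bar y$ of length $n'\ge4$. Then $\{j\mid y_j\models p_I\}$ is small exactly when $I$ is. Comparing $I=\{i+2\}$ with $I=\{i,i+2\}$ shows that each $x_i$ occurs in $\bar y$. Taking $I=\{i,i+1\}$ then shows that $x_i$ and $x_{i+1}$ occur once each, in adjacent positions. So the $n$-cycle is a subgraph of the $n'$-cycle, and $n'=n$. Hence $M\models A^{J'}$.

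The formulas $A^J$ and $A^{J'}$ are thus equivalent in $\HT$ but not in $\KC$. No language captured by $\KC$ contains both, so $\Theta_J\ne\Theta_{J'}$.
\end{proof}

\end{document}
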